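\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{On the number of equilibria in Thomson's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf\noindent Abstract.}
We prove that for every large $N$ a system of $N$ equal Coulomb charges on the two-sphere has at least $\exp(N^{1/3-o(1)})$ non-congruent equilibria. For infinitely many $N$ the exponent $1/3$ can be replaced by $1/2$.
\end{quote}

\section*{Introduction}

Thomson's problem concerns equal point charges that move on a sphere and repel each other by Coulomb's law. Most of the literature is devoted to configurations of least energy. Here we ask how many equilibria there are altogether.

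The \emph{energy} of distinct points $x_1,\dots,x_N\in S^2\subset\R^3$ is
\[
E(x_1,\dots,x_N)=\sum_{i<j}\frac{1}{|x_i-x_j|}.
\]
An \emph{equilibrium} is a critical point of $E$. Two configurations are \emph{congruent} if they differ by an orthogonal transformation and a relabelling. We denote by $e(N)\le\infty$ the number of congruence classes of equilibria.

The computations of Erber and Hockney \cite{EH} suggest that $e(N)$ grows exponentially. Further numerical evidence was obtained by Calef, Griffiths and Schulz \cite{CGS} for local minima, and by Amore et al.\ \cite{Amore} for both local minima and general equilibria. Cl\'ement and Steinerberger \cite{CS} stated the exponential growth conjecture for Riesz energies on $S^2$ and pointed out that no rigorous result in this direction was available. They obtained lower bounds for the analogous problem on the flat torus. We prove a stretched exponential lower bound in the original setting, for every large number of charges.

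\begin{thm}\label{thm 1}
There is $c>0$ such that for all sufficiently large $N$
\[
e(N)\ \ge\ \exp\left(c\,N^{1/3}(\log N)^{-1/6}\right).
\]
\end{thm}

A better bound holds when $N$ has a divisor slightly smaller than $\sqrt N$.

\begin{thm}\label{thm 2}
There is $A>0$ such that $e(mk)\ge 2^{m-2}$ whenever $m$ is sufficiently large and $A\,m\log^2m\le k\le m^2$. In particular, there is $c>0$ such that $e(N)\ge\exp(c\sqrt N/\log N)$ for infinitely many $N$.
\end{thm}

These bounds fall short of the conjectured exponential rate, and they say nothing about the number of local minima.

To prove Theorem \ref{thm 1} we put almost all charges on two rings, one on each side of the equator. This pair of rings is very unstable but non-degenerate, and its potential has a narrow, almost perfectly level valley along the equator. We fill the valley with beads of two kinds, single charges and mirror pairs. The beads cannot pass each other, so every cyclic word in two letters gives an equilibrium. For Theorem \ref{thm 2} we use stacks of aligned and staggered regular polygons. Configurations of this shape are familiar from the theory of point vortices \cite{LMR}; we show that all alignment patterns occur. The general tools in both proofs, symmetric criticality \cite{Palais} and Lyapunov--Schmidt reduction, are standard.

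\subsubsection*{Applications}

\emph{Energy landscapes} (\cite{Amore}). Numerical studies try to list all stationary configurations for a given $N$. By Theorem \ref{thm 1} a complete list has at least stretched exponential length, whatever the arithmetic of $N$.

\emph{Equilibria with little symmetry}. Almost all cyclic words have no dihedral symmetry. Therefore almost all equilibria constructed in Section \ref{sec 2} have a single non-trivial symmetry, the reflection in the equatorial plane. The bound of Theorem \ref{thm 1} thus remains valid if one counts only equilibria without rotational symmetry.

\section{Preliminaries}

The letters $c,C$ denote positive absolute constants that may change from line to line.

\subsection{Symmetric configurations}\label{sym}
Let a finite subgroup of $O(3)$ permute the points of a configuration. Combining each transformation with the corresponding relabelling, we get an isometric action on $(S^2)^N$ that preserves $E$ and fixes the configuration. The gradient of $E$ at a fixed point is tangent to the manifold of fixed points. Hence a critical point of the restriction of $E$ to this manifold is an equilibrium \cite{Palais}.

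\subsection{The Coulomb kernel in Mercator coordinates}
Put
\[
p(\tau,\varphi)=\left(\frac{\cos\varphi}{\cosh\tau},\frac{\sin\varphi}{\cosh\tau},\tanh\tau\right),\qquad w(\tau)=\sqrt{\cosh\tau},\qquad \gamma(\tau)=\frac{w'(\tau)}{w(\tau)}=\frac{\tanh\tau}{2}.
\]
A direct computation gives
\begin{equation}\label{kernel}
\frac{1}{|p(\tau,\varphi)-p(\tau',\varphi')|}=w(\tau)\,w(\tau')\,G(\tau-\tau',\varphi-\varphi'),
\end{equation}
where
\[
G(t,\psi)=(2\cosh t-2\cos\psi)^{-1/2}=\left(4\sinh^2\tfrac t2+4\sin^2\tfrac\psi2\right)^{-1/2}.
\]
For $|t|\le1$ every partial derivative of $G$ of order $n\le3$ satisfies
\begin{equation}\label{derG}
|\partial^nG(t,\psi)|\le C\left(|t|+2|\sin\tfrac\psi2|\right)^{-1-n}.
\end{equation}
We combine this with the following bounds, obtained by comparison with an integral. For $1/k\le\delta\le1$ and any $\psi$,
\begin{equation}\label{sums}
\sum_{j=0}^{k-1}\left(\delta+2\left|\sin\left(\tfrac\psi2+\tfrac{\pi j}k\right)\right|\right)^{-n}\le
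\begin{cases}Ck\log(2/\delta),&n=1,\\ Ck\,\delta^{1-n},&2\le n\le6.\end{cases}
\end{equation}
The potentials of a uniformly charged circle and of a regular $k$-gon are expressed through
\[
g(t)=\frac1{2\pi}\int_0^{2\pi}G(t,\psi)\,d\psi,\qquad P_k(t,\psi)=\sum_{j=0}^{k-1}G\left(t,\psi+\tfrac{2\pi j}k\right).
\]
Both functions are even in $t$.

\begin{lemma}\label{circle}
Let $a_n=4^{-n}\binom{2n}{n}$. For $t>0$ we have
\begin{equation}\label{series}
g(t)=\sum_{n\ge0}a_n^2\,e^{-(2n+1/2)t}.
\end{equation}
Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $0<t\le1$ then
\[
g(t)=O\left(\log\tfrac2t\right),\qquad g'(t)=-\frac1{\pi t}+O\left(\log\tfrac2t\right),\qquad g''(t)=\frac1{\pi t^2}+O\left(\tfrac1t\right);
\]
\item if $kt\ge1$ then $\partial_t^jP_k(t,\psi)=k\,g^{(j)}(t)\left(1+O(k^je^{-kt})\right)$ for $j=0,1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $z=e^{-t+i\psi}$ we have
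\[
G(t,\psi)=e^{-t/2}\,\bigl|(1-z)^{-1/2}\bigr|^2=\sum_{n,n'\ge0}a_na_{n'}\,e^{-(n+n'+1/2)t}\,e^{i(n-n')\psi}.
\]
Averaging over $\psi$ gives \eqref{series}. Stirling's formula yields $(2n+\frac12)a_n^2=\frac2\pi+O(\frac1{n+1})$, and (i) follows by summation.

The function $P_k/k$ is the sum of the terms with $n\equiv n'\pmod k$. The sequence $a_n$ decreases, and $2n+rk+\frac12\le3rk(2n+\frac12)$ for $r\ge1$. So the terms with $n\neq n'$ contribute to $\partial_t^jP_k/k$ at most $2|g^{(j)}(t)|\sum_{r\ge1}(3rk)^je^{-rkt}$ in absolute value. This proves (ii).
\end{proof}

\subsection{A quadratic form on the regular polygon}
For $j\in\Z/k$ let $d_j=2|\sin(\pi j/k)|$, and put
\[
S=\sum_{j\ne0}\frac1{d_j}=\frac k\pi\bigl(\log k+O(1)\bigr).
\]
For $u\in\R^{\Z/k}$ write $|u|^2=\sum u_j^2$ and
\[
D(u)=\sum_{i\ne j}\frac{(u_i-u_j)^2}{d_{i-j}^3},\qquad D_\delta(u)=\sum_{i,j}\frac{(u_i-u_j)^2}{(\delta+d_{i-j})^3},
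\]
where the sums run over ordered pairs. The discrete Fourier transform diagonalizes both forms. The eigenvalue of $D$ at the frequency $\ell$, $|\ell|\le k/2$, is
\[
\mu_\ell=\sum_{j\ne0}\frac{d_{\ell j}^2}{d_j^3}.
\]
In particular $\mu_0=0$ and $\mu_{\pm1}=S$.

\begin{lemma}\label{polygon}
For all sufficiently large $k$ the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\mu_\ell\ge3S$ for $2\le|\ell|\le k/2$.
\item $D_\delta(u)\le C(\delta\log k)^{-1}D(u)$ for $1/k\le\delta\le1$.
\item $|u_i-u_j|\le Ck^{-1/2}\,d_{i-j}\,D(u)^{1/2}$ for all $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\le\ell\le k/2$. For $1\le j\le k/(2\ell)$ we have $d_{\ell j}\ge4\ell j/k$ and $d_j\le2\pi j/k$. The function $\ell\,(1+\log\frac k{2\ell})$ increases on $[1,k/2]$, so
\begin{equation}\label{mu}
\mu_\ell\ \ge\ c\,\ell^2k\left(1+\log\tfrac k{2\ell}\right)\ \ge\ c\,\ell S.
\end{equation}
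This gives (i) for all $\ell$ above an absolute constant. For fixed $\ell$ we have $d_{\ell j}^2/d_j^2=\ell^2+O_\ell(d_j^2)$ and hence $\mu_\ell=\ell^2S+O_\ell(k)$. This settles the remaining cases of (i).

Since $d_{\ell j}^2\le2d_{\ell j}\le2\ell d_j$, the eigenvalue of $D_\delta$ at the frequency $\pm\ell$ is at most $C\ell k/\delta$ by \eqref{sums}. Comparing with \eqref{mu} we obtain (ii).

Finally, $|u_i-u_{i+1}|\le d_1^{3/2}D(u)^{1/2}\le Ck^{-3/2}D(u)^{1/2}$. The shorter arc from $i$ to $j$ consists of at most $kd_{i-j}/4$ steps, and (iii) follows.
\end{proof}

\section{Proof of Theorem \ref{thm 1}}\label{sec 2}

In this section $k\to\infty$, and all estimates are uniform in the other parameters. We denote by $\sigma$ the reflection in the equatorial plane.

\subsection{Two rings}
Given $\delta>0$, consider the $2k$ charges
\[
x_j=p\left(\delta+u_j,\tfrac{2\pi j}k+v_j\right)\quad\text{and}\quad\sigma x_j,\qquad j\in\Z/k.
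\]
To fix the rotation about the vertical axis we take $\xi=(u,v)$ in the space $H=\{\sum v_j=0\}$. The energy of these charges is
\begin{equation}\label{R}
R(\xi)=\sum_{i\ne j}\frac1{|x_i-x_j|}+\sum_{i,j}\frac1{|x_i-\sigma x_j|}.
\end{equation}
In particular $R(0)=k\cosh\delta\,\bigl(S+P_k(2\delta,0)\bigr)$. If $\frac12\le\delta^2\log k\le2$ then, by Lemma \ref{circle}, the derivative of this expression with respect to $\delta$ is
\[
\frac{k^2}{\pi\delta}\left(\delta^2\log k-1+o(1)\right).
\]
From now on $\delta$ is a zero of the derivative in this range. Thus
\begin{equation}\label{delta}
\delta^2\log k=1+o(1),\qquad S=(1+o(1))\,\frac k{\pi\delta^2}.
\end{equation}
By rotational symmetry the derivatives $\partial R/\partial u_j$ and $\partial R/\partial v_j$ at $\xi=0$ do not depend on $j$. It follows that $0$ is a critical point of $R$ on $H$.

We equip $H$ with the Euclidean norm
\[
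\|\xi\|^2=S|u|^2+D(u)+D(v).
\]
Gradients and norms of derivatives in $\xi$ always refer to this norm. Since $\mu_\ell\ge S$ for $\ell\neq0$ and $v$ has mean zero,
\begin{equation}\label{l2}
|u|^2+|v|^2\le\|\xi\|^2/S.
\end{equation}

\begin{propo}\label{rings}
For large $k$ the Hessian operator $L=\nabla^2R(0)$ is invertible and $\|L^{-1}\|\le5$. Furthermore, $\|\nabla^3R(\xi)\|\le Ck^{-1/2}$ whenever $\|\xi\|\le k^{2/5}$.
\end{propo}

\begin{proof}
By \eqref{kernel}, the second derivative at $0$ in the direction $\xi$ of the $(i,j)$ term of either sum in \eqref{R} equals $w(\delta)^2=1+o(1)$ times
\begin{equation}\label{second}
\begin{aligned}
&\bigl[\gamma^2(u_i+u_j)^2+\gamma'\,(u_i^2+u_j^2)\bigr]G+2\gamma\,(u_i+u_j)(aG_t+bG_\psi)\\
&\qquad+a^2G_{tt}+2ab\,G_{t\psi}+b^2G_{\psi\psi}.
\end{aligned}
\end{equation}
Here $\gamma=\gamma(\delta)=O(\delta)$, $\gamma'=\gamma'(\delta)=\frac12+o(1)$, $\psi=2\pi(i-j)/k$ and $b=v_i-v_j$. In the first sum $t=0$ and $a=u_i-u_j$. In the second sum $t=2\delta$ and $a=u_i+u_j$.

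Consider the first sum and write $d=d_{i-j}$. At $t=0$ we have
\[
G=d^{-1},\quad G_t=G_{t\psi}=0,\quad|G_\psi|\le d^{-2},\quad G_{tt}=-d^{-3},\quad G_{\psi\psi}=\left(2-\tfrac{d^2}4\right)d^{-3}.
\]
By the Cauchy--Schwarz inequality the terms with $G_\psi$ add up to $O\bigl(\delta\,(S|u|^2D(v))^{1/2}\bigr)$. So the first sum contributes
\[
S|u|^2-D(u)+\tilde D(v)+o(\|\xi\|^2),
\]
where $\tilde D(v)=\sum_{i\ne j}b^2G_{\psi\psi}$ satisfies $D\le\tilde D\le2D$.

For the second sum we use \eqref{derG}, \eqref{sums} and \eqref{delta}. The terms with $G$ and $G_t$ add up to $O(k\log(2/\delta)|u|^2)=o(S|u|^2)$. The terms containing $b$ are bounded by
\[
C\bigl(k\delta^{-2}|u|^2D_\delta(v)\bigr)^{1/2}+CD_\delta(v),
\]
which is $o(\|\xi\|^2)$ because $D_\delta\le C\delta D$ by Lemma \ref{polygon}(ii). Writing $a^2=2u_i^2+2u_j^2-(u_i-u_j)^2$ and applying Lemma \ref{circle}, we see that the terms with $G_{tt}$ give
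\[
4\,\partial_t^2P_k(2\delta,0)\,|u|^2+O(D_\delta(u))=S|u|^2+o(\|\xi\|^2).
\]
Altogether
\[
\langle L\xi,\xi\rangle=2S|u|^2-D(u)+\tilde D(v)+o(\|\xi\|^2).
\]
The main term is block diagonal. On the $v$-block its eigenvalues lie in $[1,2]$. On the $u$-block they are $(2S-\mu_\ell)/(S+\mu_\ell)$. This equals $2$ for $\ell=0$ and $\frac12$ for $\ell=\pm1$, and it is at most $-\frac14$ for all other $\ell$ by Lemma \ref{polygon}(i). Hence $\|L^{-1}\|\le5$ for large $k$.

Now let $\|\xi\|\le k^{2/5}$. By polarization it suffices to bound the third derivative at $\xi$ in the direction of a unit vector $(u',v')\in H$. In the first sum of \eqref{R}, Lemma \ref{polygon}(iii) shows that the argument of $G$ differs from its value at $\xi=0$ by $o(d_{i-j})$. By \eqref{derG} the third derivative of the $(i,j)$ term is therefore at most $CX_{ij}^3/d_{i-j}$, where
\[
X_{ij}=|u_i'|+|u_j'|+\frac{|u_i'-u_j'|+|v_i'-v_j'|}{d_{i-j}}.
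\]
We have $X_{ij}\le Ck^{-1/2}$ by \eqref{l2} and Lemma \ref{polygon}(iii), and $\sum X_{ij}^2/d_{i-j}\le C$ by the definition of the norm. So the first sum contributes $O(k^{-1/2})$.

In the second sum the argument of $G$ has moved by $o(\delta)$, by \eqref{l2}. The third derivative of the $(i,j)$ term is at most
\[
C(\delta+d_{i-j})^{-4}\left(|u_i'|+|u_j'|+|v_i'|+|v_j'|\right)^3.
\]
By \eqref{sums}, \eqref{l2} and \eqref{delta} these terms add up to at most $Ck\delta^{-3}S^{-3/2}\le Ck^{-1/2}$.
\end{proof}

\subsection{Beads between the rings}
Let $2\le K\le k^{1/3}$ and fix a word $\omega\in\{1,2\}^K$. If $\omega_i=1$, the $i$-th \emph{bead} is the single charge $p(0,\alpha_i)$. If $\omega_i=2$, it is the pair of charges $p(\pm t_i,\alpha_i)$. We collect the parameters $\alpha_i$ and $t_i$, at most $2K$ in number, in a vector $Y$.

Let $W(\xi,Y)$ be the energy of interaction between the rings and the beads. It involves no distances between bead charges. Hence it is smooth for $\|\xi\|\le k^{2/5}$ and $Y$ in the convex open set $\Omega=\{\alpha_i\in\R,\ |t_i|<\delta/2\}$. Below $\partial$ denotes the derivative with respect to any one coordinate of $Y$.

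\begin{lemma}\label{reduction}
For large $k$ there is a smooth map $Y\mapsto\xi(Y)$ on $\Omega$ such that $\|\xi(Y)\|<k^{2/5}$ and $\xi(Y)$ is a critical point of $R+W(\cdot,Y)$. The function
\[
\Psi(Y)=R(\xi(Y))+W(\xi(Y),Y)-W(0,Y)
\]
satisfies $|\partial\Psi|\le CK\log k$.
\end{lemma}

\begin{proof}
Consider a bead charge at longitude $\alpha$ and put $r_j=\delta+2|\sin(\frac\alpha2-\frac{\pi j}k)|$. By \eqref{derG}, the derivatives of order $n\le2$ of its interaction with $x_j$ and $\sigma x_j$ are at most $Cr_j^{-1-n}$. The Cauchy--Schwarz inequality together with \eqref{sums}, \eqref{delta} and \eqref{l2} gives
\begin{align*}
\|\nabla_\xi W\|&\le CK\Bigl(S^{-1}\sum r_j^{-4}\Bigr)^{1/2}\le CK\delta^{-1/2},\\
\|\partial\nabla_\xi W\|&\le C\Bigl(S^{-1}\sum r_j^{-6}\Bigr)^{1/2}\le C\delta^{-3/2},\\
\|\nabla^2_\xi W\|&\le CK\delta^{-3}S^{-1}=o(1).
\end{align*}
Put $T(\xi)=\xi-L^{-1}\nabla_\xi(R+W)(\xi,Y)$. By Proposition \ref{rings} the derivative of $T$ has norm $o(1)$ on the ball $\|\xi\|\le k^{2/5}$, and $\|T(0)\|\le CK\delta^{-1/2}=o(k^{2/5})$. So $T$ is a contraction of this ball. Its fixed point $\xi(Y)$ satisfies $\|\xi(Y)\|\le CK\delta^{-1/2}$ and depends smoothly on $Y$ by the implicit function theorem. Since $\xi(Y)$ is critical,
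\[
|\partial\Psi(Y)|=\bigl|(\partial W)(\xi(Y),Y)-(\partial W)(0,Y)\bigr|\le C\delta^{-3/2}\|\xi(Y)\|\le CK\log k.\qedhere
\]
\end{proof}

Next we describe the valley. By Lemma \ref{circle}(ii), the potential of the undeformed rings at a point $p(t,\alpha)$ with $|t|<\delta/2$ is $U(t)+O(1/k)$, where
\[
U(t)=k\,w(\delta)\,w(t)\bigl(g(\delta-t)+g(\delta+t)\bigr).
\]
Put
\[
h=S^{-1/3}\asymp(k\log k)^{-1/3}.
\]
The function $U$ is even. By Lemma \ref{circle}(i) and \eqref{delta} we have $U''(t)=(2+o(1))S$ for $|t|\le h$. Up to a constant, the energy of one pair $p(\pm t,\alpha)$ in the potential $U$ is
\[
f(t)=2\bigl(U(t)-U(0)\bigr)+\frac1{2\tanh t}=(1+o(1))\left(\frac{2t^2}{h^3}+\frac1{2t}\right),\qquad0<t\le h.
\]
Let $t_*$ be a minimum point of $f$ on $(0,h]$. Since $hf(h)\to\frac52$ and $hf(h/2)\to\frac32$, for large $k$ we have
\begin{equation}\label{well}
f(h)-f(t_*)\ge\frac1{2h}.
\end{equation}

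Consider the domain
\[
\mathcal D=\{\alpha_1\le\dots\le\alpha_K\le\alpha_1+2\pi,\quad0<t_i\le h\}\subset\Omega.
\]
For $Y\in\mathcal D$ let $\Phi(Y)$ be the total energy of the beads $Y$ and the rings $\xi(Y)$, with $\Phi=+\infty$ if two charges coincide. Let $I(Y)$ be the sum of the inverse distances between charges of different beads. Then
\begin{equation}\label{Phi}
\Phi(Y)=\mathrm{const}+\sum_{\omega_i=2}f(t_i)+I(Y)+\Psi(Y)+O(K/k).
\end{equation}

\begin{propo}\label{beads}
There is $c_0>0$ with the following property. If $k$ is large and $2\le K\le c_0k^{1/3}(\log k)^{-1/6}$, then for every word $\omega\in\{1,2\}^K$ the function $\Phi$ attains its minimum over $\mathcal D$ at an interior point. The corresponding configuration of $2k+\sum\omega_i$ charges is an equilibrium.
\end{propo}

\begin{proof}
The function $\Phi$ does not change when $2\pi$ is added to all $\alpha_i$, and it tends to $+\infty$ at collisions. So it has a minimum point $Y\in\mathcal D$.

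First we bound $I(Y)$. Define $Y^\circ$ by $\alpha_i^\circ=\alpha_1+2\pi(i-1)/K$ and $t_i^\circ=t_*$. Then $I(Y^\circ)\le CK^2\log K$, and Lemma \ref{reduction} gives $|\Psi(Y)-\Psi(Y^\circ)|\le CK^2\log k$. From $\Phi(Y)\le\Phi(Y^\circ)$, $f(t_i)\ge f(t_*)$ and \eqref{Phi} we obtain
\begin{equation}\label{Ibound}
I(Y)\le CK^2\log k.
\end{equation}

Extend the longitudes to all indices by $\alpha_{j+K}=\alpha_j+2\pi$. Suppose that $Y$ is not an interior point. Then for some $i$ we have $\alpha_i=\alpha_{i+1}$, or else $\omega_i=2$ and $t_i=h$. We construct a competitor $Y'\in\mathcal D$ by opening a gap of length $\eta=10h$ on each side of the $i$-th bead:
\[
\alpha_i'=\alpha_i,\qquad\alpha_j'=\alpha_i+\eta+\left(1-\tfrac\eta\pi\right)(\alpha_j-\alpha_i)\quad\text{for }i<j<i+K.
\]
If the $i$-th bead is a pair, we also set $t_i'=t_*$. The other heights are kept. No coordinate changes by more than $\eta$, so
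\begin{equation}\label{dPsi}
|\Psi(Y')-\Psi(Y)|\le ChK^2\log k.
\end{equation}

We claim that every term of $I$ grows by a factor of at most $1+Ch$. Let $\theta,\theta'\in[0,\pi]$ be the angles between the longitudes of two beads before and after the move. If neither bead is the $i$-th one, then their heights are unchanged and $\theta'\ge(1-\eta/\pi)\theta$. Hence $\sin\frac{\theta'}2\ge(1-\eta/\pi)\sin\frac\theta2$, and the claim follows from \eqref{kernel}.

If one of them is the $i$-th bead, then $\theta'=\theta+\eta(1-\theta/\pi)$. Let $\rho$ and $\rho'$ be the old and the new distance between a charge of the one bead and a charge of the other. All heights lie in $[-h,h]$, so \eqref{kernel} gives
\begin{equation}\label{dist}
\rho^2\le4\sin^2\tfrac\theta2+5h^2,\qquad\rho'^2\ge\frac{4\sin^2\frac{\theta'}2}{\cosh^2h}.
\end{equation}
For $\theta\le\pi/2$ we have $\theta'\ge\theta+5h$, and therefore
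\[
4\sin^2\tfrac{\theta'}2-4\sin^2\tfrac\theta2=4\sin\tfrac{\theta'-\theta}2\,\sin\tfrac{\theta'+\theta}2\ge4\sin^2\tfrac{5h}2\ge5h^2.
\]
For $\theta\ge\pi/2$ we have $4\sin^2\frac{\theta'}2\ge4\sin^2\frac\theta2\ge2$. In both cases \eqref{dist} yields $\rho\le(1+Ch^2)\rho'$. The claim is proved.

On the other hand, no term $f(t_j)$ in \eqref{Phi} increases, and some term of \eqref{Phi} drops substantially. Indeed, if $t_i=h$ then $f(t_i)$ drops by at least $1/(2h)$ by \eqref{well}. If $\alpha_i=\alpha_{i+1}$ then for these two beads $\theta=0$ and $\theta'=10h$. By \eqref{dist} we get $\rho\le3h$ and $\rho'\ge9h$, so a term of $I$ drops by at least $2/(9h)$. Together with the claim, \eqref{Ibound} and \eqref{dPsi} this gives
\[
\Phi(Y')-\Phi(Y)\le-\frac2{9h}+ChK^2\log k+O(K/k).
\]
Our assumption on $K$ implies $h^2K^2\log k\le Cc_0^2$. For small $c_0$ the right-hand side is negative, which contradicts the choice of $Y$.

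Thus $Y$ is an interior point and $\nabla\Phi(Y)=0$. By Lemma \ref{reduction}, the total energy is then stationary at $(\xi(Y),Y)$ with respect to both $\xi\in H$ and $Y$. It is also stationary with respect to a common shift of all $v_j$, because shifting all $v_j$ and all $\alpha_i$ by the same amount is a rotation. The variables $u_j,v_j,\alpha_i,t_i$ are local coordinates on the manifold of $\sigma$-symmetric configurations. By Section \ref{sym} our configuration is an equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1}]
Given a large $N$, put $K=\lfloor\frac{c_0}2N^{1/3}(\log N)^{-1/6}\rfloor$. There are $2^{K-1}$ words $\omega\in\{1,2\}^K$ with $\sum\omega_i\equiv N\pmod2$. For each of them we take $k=(N-\sum\omega_i)/2\in[N/3,N/2]$. Proposition \ref{beads} then gives an equilibrium $X_\omega$ of exactly $N$ charges.

The matrix $N^{-1}\sum_{x\in X_\omega}xx^{T}$ tends to $\mathrm{diag}(\frac12,\frac12,0)$, and by mirror symmetry the vertical axis is one of its eigenlines. This axis is therefore the eigenspace of the smallest eigenvalue, and any congruence between $X_\omega$ and $X_{\omega'}$ preserves it. The bead charges are exactly those at distance less than $N^{-1/4}$ from the equatorial plane, and different beads have different longitudes. Hence $\omega'$ is obtained from $\omega$ by a cyclic shift and possibly a reversal. We conclude that $e(N)\ge2^{K-1}/(2K)$.
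\end{proof}

\begin{remark}
The operator $L$ has $k-3$ negative eigenvalues, and the Hessian of $R+W$ in $\xi$ at $\xi(Y)$ differs from it by $o(1)$. So the Hessian of $E$ at each $X_\omega$ has at least $(\frac12-o(1))N$ negative eigenvalues.
\end{remark}

\section{Proof of Theorem \ref{thm 2}}

Let $m$ be large and $m\le k\le m^2$. For $\varepsilon\in\{0,1\}^m$ and $\tau_1<\dots<\tau_m$ consider the $mk$ charges
\[
p\left(\tau_j,\tfrac{(2l+\varepsilon_j)\pi}k\right),\qquad1\le j\le m,\quad l\in\Z/k,
\]
and denote their energy by $E_\varepsilon(\tau)$. This configuration is invariant under the reflections $\varphi\mapsto2\pi l/k-\varphi$, and each charge lies on one of the mirrors. So the $\tau_j$ are local coordinates on the manifold of symmetric configurations. By Section \ref{sym} every critical point of $E_\varepsilon$ is an equilibrium.

Write $w_j=w(\tau_j)$ and $s=S/k\asymp\log m$, and put
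\[
\mathcal E(\tau)=\frac s2\sum_j\cosh\tau_j+\sum_{i<j}w_iw_j\,g(\tau_j-\tau_i).
\]
Suppose that all gaps $\tau_{j+1}-\tau_j$ are at least $\Delta\ge1/k$. Then \eqref{kernel} and Lemma \ref{circle}(ii) give
\begin{equation}\label{approx}
E_\varepsilon(\tau)=k^2\,\mathcal E(\tau)\bigl(1+O(e^{-k\Delta})\bigr)
\end{equation}
for every $\varepsilon$.

Since $\log w$ is convex, \eqref{series} represents $w_iw_j\,g(\tau_j-\tau_i)$ as a sum of exponentials of convex functions. Hence this term is convex on the cone $\tau_1<\dots<\tau_m$, and the Hessian of $\mathcal E$ is at least $s/2\ge1$ times the identity. Moreover, $\mathcal E$ tends to $+\infty$ at the boundary of the cone and at infinity. It therefore has a unique minimum point $\tau^*$. Testing with $\tau_j=j/m$ we find $\mathcal E(\tau^*)\le Cm^2\log m$.

\begin{propo}\label{gaps}
There is $c_1>0$ such that all gaps of $\tau^*$ are at least $\Delta_0=c_1/(m\log m)$.
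\end{propo}

\begin{proof}
We omit the star. Let $\Delta=\tau_{i+1}-\tau_i$ be the smallest gap. We may assume that $\Delta\le1/m$. Put
\[
F_j(y)=\gamma(y)\,g(y-\tau_j)+g'(y-\tau_j).
\]
After division by $w_l$, the equation $\partial\mathcal E/\partial\tau_l=0$ reads $s\,w'(\tau_l)+\sum_{j\ne l}w_jF_j(\tau_l)=0$. Subtracting the equations for $l=i$ and $l=i+1$ we get
\begin{equation}\label{balance}
w_{i+1}F_{i+1}(\tau_i)-w_iF_i(\tau_{i+1})=s\bigl(w'(\tau_{i+1})-w'(\tau_i)\bigr)+\sum_{j\ne i,i+1}w_j\int_{\tau_i}^{\tau_{i+1}}F_j'(y)\,dy.
\end{equation}
Note that $|\gamma|,|\gamma'|\le\frac12$. In particular $|w''|\le w$ and $w(y')\le w(y)e^{|y-y'|/2}$. By Lemma \ref{circle}(i) the left-hand side of \eqref{balance} equals
\[
(w_i+w_{i+1})\,|g'(\Delta)|+O(w_i\,g(\Delta))=w_i\left(\frac2{\pi\Delta}+O\left(\log\tfrac1\Delta\right)\right).
\]
The first term on the right is $O(s\Delta w_i)=O(w_i)$.

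To bound the sum, set $\Gamma(t)=e^{t/2}\bigl(g(t)+|g'(t)|+g''(t)\bigr)$ for $t>0$. By \eqref{series} this function decreases, and $\Gamma(t)=\frac1{\pi t^2}+O(\frac1t)$ for $t\le1$. For $y\in[\tau_i,\tau_{i+1}]$ we have
\[
w_jF_j'(y)\le w_i\,e^{\Delta/2}\,\Gamma(|y-\tau_j|).
\]
Because $\Delta$ is the smallest gap, the $n$-th point $\tau_j$ on either side of $[\tau_i,\tau_{i+1}]$ lies at distance at least $n\Delta$ from this interval. Its term in \eqref{balance} is thus at most $w_ie^{\Delta/2}\int_{n\Delta}^{(n+1)\Delta}\Gamma$. The whole sum is at most
\[
2w_i\,e^{\Delta/2}\int_\Delta^{m\Delta}\Gamma(t)\,dt=w_i\left(\frac2{\pi\Delta}-\frac2{\pi m\Delta}+O(\log m)\right).
\]
The terms $2/(\pi\Delta)$ on the two sides cancel, and we are left with $1/(m\Delta)\le C\log(1/\Delta)$. This implies $\Delta\ge c_1/(m\log m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 2}]
Take $A=\max(1,10/c_1)$ and let $A\,m\log^2m\le k\le m^2$. Let $B\subset\R^m$ be the closed ball of radius $\Delta_0/4$ about $\tau^*$. On $B$ all gaps are at least $\Delta_0/2$, so the relative error in \eqref{approx} is $O(m^{-5})$. On the boundary of $B$ strong convexity gives $\mathcal E\ge\mathcal E(\tau^*)+\Delta_0^2/32$, while $m^{-5}\mathcal E(\tau^*)=o(\Delta_0^2)$. Hence $E_\varepsilon>E_\varepsilon(\tau^*)$ on the boundary of $B$. For every $\varepsilon$ the function $E_\varepsilon$ thus has a critical point inside $B$, and this point is an equilibrium.

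Each of these configurations spans $\R^3$, so its symmetry group is finite. A finite subgroup of $SO(3)$ has at most one axis of order $\ge6$. Therefore a congruence between two of the configurations preserves the vertical axis. It preserves or reverses the order of the polygons, and it sends aligned neighbours to aligned neighbours. So the congruence class determines the word $(\varepsilon_{j+1}-\varepsilon_j\bmod2)_{1\le j<m}$ up to reversal, and $e(mk)\ge2^{m-2}$.

For $k=\lceil A\,m\log^2m\rceil$ and $N=mk$ we have $m\ge c\sqrt N/\log N$, which gives the last assertion of the theorem.
\end{proof}

\end{document}
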